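\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\w{\widetilde}
\def\vv{{\underline{v}}}
\def\ut{{\underline{t}}}
\def\kk{{\underline{k}}}
\def\TT{{\underline{T}}}
\def\one{\underline{1}}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\S{{\mathcal S}}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\L{{\mathcal L}}
\def\Eb{\overset{\bullet}{E}}
\def\Ec{\overset{\circ}{E}}
\DeclareMathOperator{\Per}{\mathsf{Per}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{corollary}
{\smallskip\noindent{\bf Corollary\/}.}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}
\newenvironment{PROOF}
{\noindent{\bf Proof of Theorem 1\/}.}{{ $\Box$}\smallskip\par}

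\title{Universal abelian covers of normal surface singularities,
multi-index filtrations and periods of 2-forms\footnote{Math. Subject
Class. 14J17, 32S25, 14H20. Keywords: universal abelian covers, normal
surface singularities, Poincar\'e series, Abel map, Euler
characteristic.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

Campillo, Delgado and Gusein-Zade \cite{CDG} showed that the
equivariant Poincar\'e series $P^G$ of a collection of divisorial
valuations on the universal abelian cover of a rational surface
singularity is a product $Q^G$ of binomials determined by the
resolution graph. N\'emethi extended the identity $P^G=Q^G$ to
minimally elliptic singularities \cite{N1} and to splice quotients
\cite{N2}, for resolutions satisfying the end curve condition. If all
the exceptional components are used, the identity holds only for
splice quotients: see \cite[Section 2]{NNc}. Beyond this range, $P^G$
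is known for generic analytic structures \cite{NN2}, and $P^G-Q^G$ has
been rewritten in terms of the cohomology of infinitely many line
bundles \cite{N1}. In general the Poincar\'e series of a surface
singularity is neither topological \cite{N1} nor rational \cite{CHR}.

Here we give a formula for $P^G$ for every normal surface singularity
whose universal abelian cover is finite, and for every collection of
divisorial valuations (Theorem~\ref{theo1}) or of curve valuations
(Theorem~\ref{theo2}). To a holomorphic 2-form on the punctured
singularity we attach a finite product of binomials twisted by the
periods of the form. The difference $Q^G-P^G$ is obtained from these
products by integration with respect to the Euler characteristic over
a projective space of dimension $p_g-1$, where $p_g$ is the geometric
genus. For elliptic singularities we evaluate the integral and obtain
a finite formula (Theorem~\ref{theo3}). Theorem~\ref{theo4} is an
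averaged version which needs no condition on the link. The theorem of
\cite{CDG} is the case $p_g=0$. The vanishing of the integral in the
situation of \cite{N2} is reproved here only for weighted homogeneous
singularities. The proof combines the method of \cite{CDG} with the
Abel map of Nagy and N\'emethi \cite{NN1} and with the Radon transform
of constructible functions \cite{Viro, Sch}.

Let $(\S,0)$ be a normal complex surface singularity with link $M$ and
let $G=H_1(M,\Z)$. Until Theorem~\ref{theo4} we assume that $G$ is
finite, and $p:(\w\S,0)\to(\S,0)$ denotes the universal abelian cover.
By a resolution $\pi:(X,\D)\to(\S,0)$ we mean a resolution of a small
Stein representative such that $\D=\bigcup_{\sigma\in\Gamma}E_\sigma$
is a simple normal crossing divisor. The singular points of $\D$ are
called \emph{nodes}, $\Eb_\sigma$ is $E_\sigma$ with the nodes removed,
and $K$ is the canonical class of $X$. The matrix
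$(m_{\sigma\delta})=-(E_\sigma\circ E_\delta)^{-1}$ has positive
rational entries. Let $g_\sigma\in G$ be the class of a meridian of
$E_\sigma$. Its order $d_\sigma$ is the ramification index of the cover
over $E_\sigma$, and all the numbers $d_\sigma m_{\sigma\delta}$ are
integers. The characters $\alpha_\sigma$ given by
$\alpha_\sigma(g_\delta)=\exp(-2\pi i\,m_{\sigma\delta})$ generate the
dual group $\widehat G$. We write $R(G)=\Z[\widehat G]$ for the
representation ring.

For a vector space with a filtration
$J(\vv)=\{f:\w v_i(f)\ge v_i,\ i=1,\dots,s\}$ by subspaces of finite
codimension, the Poincar\'e series is
\begin{equation}\label{defP}
\sum_{\vv\in\Z^s}\ \sum_{I\subset\{1,\dots,s\}}(-1)^{|I|+1}
\dim\bigl(J(\vv)/J(\vv+\one_I)\bigr)\,\ut^{\vv},
\end{equation}
where $\one_I$ is the characteristic vector of $I$. Fix components
$E_1,\dots,E_s$, $s\ge1$, of $\D$. Let $\w v_i$ be the order along a
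component over $E_i$ in the normalization of $X\times_\S\w\S$. For
$\alpha\in\widehat G$, these valuations define a filtration on the
$\alpha$-eigenspace $\O^\alpha_{\w\S,0}$, where $G$ acts by
$(g\cdot f)(x)=f(g^{-1}x)$. If $P^\alpha$ is its Poincar\'e series, the
equivariant Poincar\'e series \cite{mmj, CDG} is
$P^G(\ut)=\sum_\alpha\alpha\,P^\alpha(\ut)\in R(G)[[t_1,\dots,t_s]]$.
On any resolution on which $E_1,\dots,E_s$ appear, put
\begin{equation}\label{defQ}
T_\sigma=\alpha_\sigma\,t_1^{d_1m_{\sigma1}}\cdots
t_s^{d_sm_{\sigma s}},\qquad
Q^G(\ut)=\prod_{\sigma\in\Gamma}(1-T_\sigma)^{-\chi(\Eb_\sigma)} .
\end{equation}
Here $\chi$ is the additive Euler characteristic. For a constructible
function $\phi$ one puts $\int\phi\,d\chi=\sum_b\chi(\phi^{-1}(b))\,b$.
We shall use the Fubini formula for this integral \cite{Viro}.

Let $B$ be a Weil divisor on $(\S,0)$ with strict transform
$\overline B$. Put
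$$
k_\sigma(B)=\overline B\circ E_\sigma,\qquad
v_\delta(B)=\sum_\sigma k_\sigma(B)m_{\sigma\delta},\qquad
\alpha_B=\prod_\sigma\alpha_\sigma^{k_\sigma(B)} .
$$
Then $\pi^*B=\overline B+\sum v_\delta(B)E_\delta$ is the numerical
pull-back of $B$ and $\alpha_B(g_\delta)=\exp(-2\pi i\,v_\delta(B))$.
In particular $v_\delta(B)$ and $\alpha_B$ do not depend on the
resolution. A \emph{curvette} at $q\in\Eb_\sigma$ is an irreducible
curve whose strict transform is smooth and meets $E_\sigma$
transversally at $q$.

Let $\Omega$ be the space of holomorphic 2-forms on $X\setminus\D$
modulo the forms holomorphic on $X$. All these forms are meromorphic on
$X$. The space $\Omega$ does not depend on the resolution and has
dimension $p_g$. More precisely, by Laufer's duality
(\cite[Theorem 3.4]{La}, see also \cite[Section 7]{NN1}), the integral
$\int_M\beta\wedge\omega$, where $\beta$ is a $\overline\partial$-closed
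$(0,1)$-form on $X$, is a perfect pairing between $H^1(X,\O_X)$ and
$\Omega$.

Since $H^2(M,\C)=0$, a holomorphic 2-form $\omega$ on $\S\setminus\{0\}$
can be written as $d\eta$ with a $C^\infty$ 1-form $\eta$. We define the
\emph{period} of $\omega$ on a divisor $B$ by
$$
\langle\omega,B\rangle=\frac1{2\pi i}\int_{B\cap M}\eta .
$$
It does not depend on $\eta$, because the class of $B\cap M$ in $G$ has
finite order. The form $\eta$ is closed on the branches of $B$, so one
may integrate over arbitrarily small loops on them. The following
analogue of Abel's theorem is a form of the description of the Abel map
in \cite{NN1}. We write $\Cl$ for the divisor class group of $(\S,0)$.

\begin{lemma}\label{abel}
The period depends only on the classes of $\omega$ in $\Omega$ and of
$B$ in $\Cl$. The map $B\mapsto(\alpha_B,\langle\,\cdot\,,B\rangle)$ is
an isomorphism $\Cl\to\widehat G\times\Omega^*$.
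\end{lemma}

\begin{proof}
The homomorphism $\Cl\to\widehat G$, $B\mapsto\alpha_B$, is onto. Its
kernel consists of the classes for which $\pi^*B$ is integral, and
$B\mapsto\O_X(\pi^*B)$ identifies it with $\Pic^0(X)=H^1(X,\O_X)$. For
such a $B$, a $C^\infty$ trivialization of $\O_X(\pi^*B)$ turns the
canonical meromorphic section into a function $h$. Locally $h$ is an
equation of $\pi^*B$ multiplied by a nowhere vanishing $C^\infty$
function. Hence $\beta=\overline\partial h/h$ is a smooth form on $X$.
Up to a universal non-zero factor it is a Dolbeault representative of
the bundle. As $\omega$ has type $(2,0)$, one has
$\beta\wedge\omega=(dh/h)\wedge d\eta$. The Stokes formula on the
complement of a shrinking tube around $B\cap M$ gives
\begin{equation}\label{stokes}
\int_M\beta\wedge\omega=\pm(2\pi i)^2\langle\omega,B\rangle
\end{equation}
with a universal sign. Thus on $\Pic^0(X)$ the period is, up to a
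factor, Laufer's pairing. Every divisor has a positive multiple whose
class is in $\Pic^0(X)$, and both statements follow.
\end{proof}

For a form $\omega\ne0$, let $a_\sigma=1+\mathrm{ord}_{E_\sigma}\omega$.
We call $E_\sigma$ \emph{negative} if $a_\sigma<0$, i.e. if $\omega$ has
a pole of order at least two along it. If $a_\sigma\ge0$, then locally
$\omega=\theta\wedge dx/x$, where $x$ is an equation of $E_\sigma$, and
the residue $\theta|_{E_\sigma}$ is a meromorphic 1-form on $E_\sigma$.

\begin{lemma}\label{local}
On each component $E_\sigma$ with $a_\sigma\ge0$ there is a meromorphic
function $F_\sigma$, finite outside the negative components, such that
$$
\langle\omega,B\rangle=\sum_{\sigma:\,a_\sigma\ge0}\
\sum_{q\in\overline B\cap E_\sigma}
(\overline B\circ E_\sigma)_q\,F_\sigma(q)
$$
whenever $\overline B$ does not meet the negative components. The
differential $dF_\sigma$ is the residue of $\omega$. In particular
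$F_\sigma$ is constant if and only if $a_\sigma>0$.
\end{lemma}

\begin{proof}
Let $q\in\D$ lie on no negative component. Take a small bidisc $U$
centred at $q$ in which $\D$ is $\{x=0\}$ or $\{xy=0\}$. Then
$\omega=h\,dx\wedge dy/(xy)$ with $h$ holomorphic. In the first case $h$
is divisible by $y$. In the second case $h(q)=0$, since the integral of
the exact form $\omega$ over a torus $|x|=|y|=\mathrm{const}$ is zero.
Therefore $\omega=d\eta_U$, where
$$
\eta_U=\varphi(y)\frac{dx}x+\psi(x)\frac{dy}y+\eta_0 ,
$$
$\varphi$, $\psi$ and $\eta_0$ are holomorphic, and $\psi=0$ in the
first case. The space $H^1(U\setminus\D,\C)$ is spanned by $dx/x$ in the
first case and by $dx/x$ and $dy/y$ in the second. So the constant terms
of $\varphi$ and $\psi$ can be chosen to make $\eta-\eta_U$ exact.

Now a branch through $q$ has period $k\varphi(0)$ in the first case and
$k\varphi(0)+l\psi(0)$ in the second, where $k$ and $l$ are its
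intersection numbers with $\{x=0\}$ and $\{y=0\}$. A curvette at $(0,y)$
has period $\varphi(y)$, and similarly for $\psi$. Hence these local
functions glue to holomorphic functions $F_\sigma$ outside the negative
components. The form $dF_\sigma$ is the residue, which is meromorphic on
the whole of $E_\sigma$. Thus $F_\sigma$ is meromorphic as well.
\end{proof}

So $F_\sigma$ is a primitive of the residue of $\omega$, and its value
at $q\in\Eb_\sigma$ is the period of any curvette at $q$.

We say that the resolution is \emph{adapted} to $\omega$ if every
component of $\D$ or of $\dv\omega$ which meets a negative component is
a pole of $\omega$. Any resolution can be made adapted by blow-ups over
its negative components. Indeed, first make $\D\cup\dv\omega$ a normal
crossing divisor over these components. Attach the number
$a=1+\mathrm{ord}\,\omega$ to its non-compact components too. The
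blow-up of a common point of two components with numbers $a'<0<a''$
produces a component with the number $a'+a''$. It replaces this point by
at most one point of the same kind, for which $a''-a'$ is smaller. After
finitely many steps no such points are left.

Let $\Z[\C]$ be the group ring of the additive group $\C$. It has the
basis $[c]$, $c\in\C$, with $[c][c']=[c+c']$. For a regular function $f$
on a quasi-projective variety $Y$ put
$$
\mu_c(f)=\chi(f^{-1}(c))-\chi(f^{-1}(c_{\rm gen})),\qquad
\{Y,f\}=\sum_{c\in\C}\mu_c(f)\,[c]\in\Z[\C],
$$
where $c_{\rm gen}$ is a generic value. For $a_\sigma\ge0$, let
$\mu_\sigma(c)$ be the number $\mu_c$ of the restriction of $F_\sigma$
to $\Eb_\sigma$. If $a_\sigma>0$, it equals $\chi(\Eb_\sigma)$ for
$c=F_\sigma$ and is zero for the other $c$. If $a_\sigma=0$, then
$$
\mu_\sigma(c)=\#\{q\in\Eb_\sigma:F_\sigma(q)=c\}-\deg F_\sigma ,
$$
which is zero unless $c$ is a critical value of $F_\sigma$ or its value
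at a node. On a resolution adapted to $\omega$ on which $E_1,\dots,E_s$
appear, define the finite product
\begin{equation}\label{defQw}
Q_\omega(\ut)=\prod_{\sigma:\,a_\sigma\ge0}\ \prod_{c\in\C}
\bigl(1-[c]\,T_\sigma\bigr)^{-\mu_\sigma(c)} .
\end{equation}
It is a power series with coefficients in $R(G)\otimes\Z[\C]$. Let
$\Per$ be the operation which takes the part of such a series with
non-zero periods. In each coefficient it replaces $[0]$ by $0$ and every
other $[c]$ by $1$.

\begin{theorem}\label{theo1}
Let $(\S,0)$ be a normal surface singularity with finite $G$ and let
$E_1,\dots,E_s$ be any components of the exceptional divisor of any of
its resolutions. The series $Q_\omega$ depends only on the class of
$\omega$ in $\Omega$, and not on the adapted resolution. The
coefficients of $\Per Q_\omega$ are constructible functions on the
projectivization $\P\Omega\cong\P^{p_g-1}$, and
\begin{equation}\label{main}
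P^G(\ut)=\prod_{\sigma\in\Gamma}(1-T_\sigma)^{-\chi(\Eb_\sigma)}
-\int_{\P\Omega}\Per Q_\omega(\ut)\,d\chi .
\end{equation}
\end{theorem}

For a rational singularity $\P\Omega$ is empty, and (\ref{main}) is
Theorem~1 of \cite{CDG}.

\begin{corollary}
If $p_g=1$ and $\omega$ spans $\Omega$, then $P^G=Q^G-\Per Q_\omega$.
\end{corollary}

\begin{example}
Let $\S=\{x^2+y^3+z^7=0\}$. The minimal normal crossing resolution has a
$(-1)$-curve which meets three curves with self-intersections $-2$, $-3$
and $-7$. The Gorenstein form $\omega$ has poles of orders $2,1,1,1$
along them. On each of the last three curves $F_\sigma$ has degree one.
Let $s=1$ and let $E_1$ be obtained by blowing up a point of the
$(-7)$-curve which is neither the node nor on the strict transform of
$\{z=0\}$. The value $c$ of $F_\sigma$ at this point is not zero, and
$$
Q_\omega=\frac{1-[c]\,t}{1-[c]\,t^2},\qquad
P^G(t)=\frac{1-t^6}{(1-t^2)^2(1-t^3)}+\frac t{1+t}\,.
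$$
\end{example}

The weighted homogeneous case of \cite{N2} also follows from
(\ref{main}). Suppose that $\S$ has a good $\C^*$-action which lifts to
$X$. The integrand is invariant under the induced action on $\P\Omega$,
so only the fixed points contribute. They are the classes with
$\lambda^*\omega=\lambda^n\omega$. Here $n\ne0$, since the invariant
part of $H^1(X,\O_X)$ is $H^1$ of the structure sheaf of the central
curve \cite{Pi}, which is rational. Each coefficient of $Q_\omega$ is
then a finite sum invariant under all the substitutions
$[c]\mapsto[\lambda^nc]$. Hence $\Per Q_\omega=0$ and $P^G=Q^G$.

\medskip

\begin{PROOF}
We include $P^G$ in a family of series. For a divisor $B$, let $W_B$ be
the $\O_{\S,0}$-module of meromorphic germs $f$ with $\dv f+B\ge0$. Let
$P_B$ be the Poincar\'e series of the filtration on $W_B$ given by
$\w v_i(f)=d_i\,v_i(\dv f+B)$. It depends only on the class of $B$. For
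$\xi\in\Omega^*$ put
\begin{equation}\label{defPxi}
P_\xi=\sum_{B\in\Cl:\ \langle\,\cdot\,,B\rangle=\xi}\alpha_BP_B .
\end{equation}
By Lemma~\ref{abel} there is one summand for each character of $G$.

For $\xi=0$ this series is $P^G$. Indeed, the divisor of a non-zero
function $\Phi\in\O^\alpha_{\w\S,0}$ has the form $p^*B$, and
$\Phi^{|G|}$ is a function on $\S$ with the divisor $|G|B$. Therefore
all the periods of $B$ vanish and $\w v_i(\Phi)=d_iv_i(B)$. Continuation
along $g_\delta$ multiplies $\Phi$ by $\exp(2\pi i\,v_\delta(B))$, so
$\alpha=\alpha_B$. Finally, multiplication by $\Phi$ is an isomorphism
of filtered spaces $W_B\to\O^\alpha_{\w\S,0}$.

Take any resolution on which $E_1,\dots,E_s$ appear and a cycle
$Z\ge\D$ with $(K+Z)\circ E_\sigma\le0$ for all $\sigma$. By the
vanishing theorem \cite[Theorem 3.2]{La}, $H^1(X,\L(-Z))=0$ for every
line bundle $\L$ of non-negative multidegree. Hence all sections of
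$\L|_Z$ extend to $X$. Moreover $H^1(X,\O_X)=H^1(Z,\O_Z)$, and so
$\Pic(X)=\Pic(Z)$.

For $\kk\in\Z_{\ge0}^\Gamma$, let $Y_\kk$ be the space of effective
Cartier divisors of multidegree $\kk$ on the projective scheme $Z$. It
is a quasi-projective variety, and the Abel map $Y_\kk\to\Pic(Z)$ is a
morphism (see \cite[Section 3]{NN1}). Lifting local equations, one sees
that each element of $Y_\kk$ is cut out by the strict transform of an
effective divisor on $(\S,0)$. The class of this divisor is well
defined, because $\Pic(X)=\Pic(Z)$. Let $Y_\kk(B)\subset Y_\kk$ be the
set of elements which have the class of $B$, and let
$\TT^\kk=\prod_\sigma T_\sigma^{k_\sigma}$. The next lemma is a variant
of the description of the fibres of the Abel map in \cite{NN1}.

\begin{lemma}\label{fibres}
One has $\alpha_BP_B=\sum_\kk\chi(Y_\kk(B))\,\TT^\kk$.
\end{lemma}

\begin{proof}
Let $W^\kk$ be the set of non-zero $f\in W_B$ with
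$k_\sigma(\dv f+B)=k_\sigma$ for all $\sigma$. Both $W^\kk$ and
$Y_\kk(B)$ are empty unless $\prod\alpha_\sigma^{k_\sigma}=\alpha_B$.
If this equality holds, then
$$
\L_\kk=\O_X\Bigl(\pi^*B-\sum_{\sigma,\delta}
k_\sigma m_{\sigma\delta}E_\delta\Bigr)
$$
is a line bundle of multidegree $\kk$. The set $W^\kk$ consists of its
sections near $\D$ which vanish identically on no component of $\D$, and
$Y_\kk(B)$ is the fibre of the Abel map over $\L_\kk|_Z$.

Fix $\vv$. Since all $m_{\sigma\delta}$ are positive, only finitely many
$\kk$ satisfy $\TT^\kk=\alpha_B\ut^\vv$. The corresponding sets $W^\kk$
form a partition of $J(\vv)\setminus\bigcup_iJ(\vv+\one_{\{i\}})$. Let
$\mathfrak m$ be the maximal ideal of $\O_{\S,0}$. For large $N$ the
subspace $W'=\mathfrak m^NW_B$, which has finite codimension, lies in
all the spaces $J(\vv+\one_I)$ and, for these $\kk$, in
$H^0(\L_\kk(-Z))$. The equality $\chi(\P V)=\dim V$ and the
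inclusion-exclusion formula in $\P(W_B/W')$ show that the coefficient of
$\ut^\vv$ in (\ref{defP}) is $\sum_\kk\chi(\P(W^\kk/W'))$.

Taking the divisor of a section on $Z$ gives a morphism
$\P(W^\kk/W')\to Y_\kk(B)$. It is onto, since sections extend from $Z$
to $X$. Two sections have the same divisor if and only if their
restrictions to $Z$ differ by a unit of the local algebra $H^0(\O_Z)$.
So each fibre is the complement of a hyperplane in a projective space,
and $\chi(\P(W^\kk/W'))=\chi(Y_\kk(B))$.
\end{proof}

The periods define a map $A_\kk:Y_\kk\to\Omega^*$. This map is a
morphism. Indeed, by (\ref{stokes}) the period of a form is a
holomorphic homomorphism $\Pic^0(Z)\to\C$. Its differential is an
invariant, hence algebraic, 1-form with zero cohomology class, so the
homomorphism is regular by the algebraic de Rham theorem \cite{Gr}.
Lemma~\ref{fibres} gives
\begin{equation}\label{Pxi}
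P_\xi=\sum_\kk\chi\bigl(A_\kk^{-1}(\xi)\bigr)\,\TT^\kk .
\end{equation}
We shall study $A_\kk$ through the functions
$f_{\omega,\kk}(y)=A_\kk(y)(\omega)$ on $Y_\kk$.

\begin{lemma}\label{bracket}
For regular functions $f$ on $Y$ and $f'$ on $Y'$ one has:

{\rm(a)} $\chi(Y\setminus f^{-1}(c_0))=\sum_{c\ne c_0}\mu_c(f)$ for
every $c_0\in\C$;

{\rm(b)} $\{Y\times Y',f+f'\}=\{Y,f\}\cdot\{Y',f'\}$;

{\rm(c)} $\sum_{k\ge0}\{S^kY,S^kf\}\,T^k=
\prod_c(1-[c]\,T)^{-\mu_c(f)}$, where $S^kf$ is the function
$f(y_1)+\dots+f(y_k)$ on the symmetric power $S^kY$.
\end{lemma}

\begin{proof}
The function $\phi_f(c)=\chi(f^{-1}(c))$ is the sum of a constant and of
the finitely supported function $\mu_c(f)$. Integrating it over
$\C\setminus\{c_0\}$, whose Euler characteristic is zero, we get (a).
By the Fubini formula,
$\phi_{f+f'}(c)=\int_\C\phi_f(b)\,\phi_{f'}(c-b)\,d\chi(b)$. The
convolution of any constructible function with a constant is a constant.
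This gives (b).

The Euler characteristic of a quotient by a finite group is the average
of the Euler characteristics of the fixed sets of its elements. Apply
this to the level sets of $f(y_1)+\dots+f(y_k)$ on $Y^k$. The fixed set
in $Y^k$ of a permutation with cycles of lengths $j_1,\dots,j_r$ is
$Y^r$, with the function $\sum j_if(y_i)$. By (b) and the formula for
the cycle index, the left hand side of (c) equals
$\exp\bigl(\sum_{j\ge1}\{Y,jf\}T^j/j\bigr)$. It remains to note that
$\{Y,jf\}=\sum_c\mu_c(f)[c]^j$.
\end{proof}

\begin{lemma}\label{product}
If the resolution is adapted to $\omega$, then
$\sum_\kk\{Y_\kk,f_{\omega,\kk}\}\,\TT^\kk=Q_\omega$.
\end{lemma}

\begin{proof}
For $q\in\D$, let $Y_q$ be the variety of effective Cartier divisors on
$Z$ which are supported at $q$ and have prescribed positive degrees on
the components through $q$. Let $f_q$ be the period of $\omega$ as a
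function on $Y_q$. The points of $Y_q$ are ideals in a fixed finite
dimensional quotient of $\O_{X,q}$. So the automorphisms of the germ
$(X,q)$ which preserve the components of $\D$ act on $Y_q$
algebraically. There are three cases.

1) The point $q$ lies in $\Eb_\sigma$ with $a_\sigma\ge0$. Let
$Z=\{x^N=0\}$ near $q$ and let $k$ be the prescribed degree. By the
Weierstrass theorem, each divisor has a unique equation
$y^k+\sum_{j<k}b_j(x)y^j$ with $b_j\in x\C[x]/(x^N)$. Thus $Y_q$ is an
affine space. By Lemma~\ref{local}, $f_q$ is the constant
$kF_\sigma(q)$.

2) The point $q$ is a node which lies on no negative component. Again
$f_q$ is constant by Lemma~\ref{local}. Let $\D=\{xy=0\}$ near $q$. An
equation of a divisor from $Y_q$ is congruent to $bx^l+b'y^k$ modulo
$(xy,x^{l+1},y^{k+1})$, where $bb'\ne0$ and $k$, $l$ are the prescribed
degrees. The ratio $b/b'$ depends only on the divisor. Therefore the
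$\C^*$-action $(x,y)\mapsto(\lambda x,y)$ has no fixed points on $Y_q$.
Hence $\chi(Y_q)=0$ and $\{Y_q,f_q\}=0$.

3) The point $q$ lies on a negative component $\{x=0\}$. Since the
resolution is adapted, $\omega=u\,x^{-\ell}y^{-n}dx\wedge dy$, where $u$
is a unit and $\ell\ge2$. Here $n=0$ if $q$ is not a node, and $n\ge1$
if $\D=\{xy=0\}$ near $q$. The vector field
$$
\vartheta=-u^{-1}x^{\ell-1}y^{n}\,\frac{\partial}{\partial y}
$$
is holomorphic, vanishes on $\D$ and satisfies
$\iota_\vartheta\omega=dx/x$. Its flow $\Theta_\tau$ is defined on the
germ $(X,q)$ for all $\tau\in\C$ and acts on $Y_q$. For a loop $\gamma$
in $X\setminus\D$ close enough to $q$, the Cartan formula gives
$$
\frac{d}{d\tau}\int_{\Theta_\tau\gamma}\eta=
\int_{\Theta_\tau\gamma}\iota_\vartheta\omega=\int_\gamma\frac{dx}x\,.
$$
Thus $f_q\circ\Theta_\tau=f_q+k\tau$, where $k>0$ is the prescribed
degree on $\{x=0\}$. All the level sets of $f_q$ are therefore
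isomorphic, and $\{Y_q,f_q\}=0$.

Now consider the morphism
$\rho:Y_\kk\to\prod_\sigma S^{k_\sigma}E_\sigma$ given by restricting
divisors to the components. A non-empty fibre of $\rho$ is a product of
varieties $Y_q$, and on it $f_{\omega,\kk}$ is the sum of the functions
$f_q$. Suppose that one of the points $q$ is of type 2) or 3). Then by
Lemma~\ref{bracket}(b) all the level sets of $f_{\omega,\kk}$ in this
fibre have the same Euler characteristic. By the Fubini formula, the
union of all such fibres contributes nothing to
$\{Y_\kk,f_{\omega,\kk}\}$. In particular this element is zero if
$k_\sigma>0$ for some negative component.

If $k_\sigma=0$ for all negative components, the remaining fibres lie
over $\prod_\sigma S^{k_\sigma}\Eb_\sigma$. By 1) they are affine spaces
on which $f_{\omega,\kk}$ takes the constant value
$\sum_\sigma S^{k_\sigma}F_\sigma$. Hence
$$
\{Y_\kk,f_{\omega,\kk}\}=\prod_{\sigma:\,a_\sigma\ge0}
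\{S^{k_\sigma}\Eb_\sigma,S^{k_\sigma}F_\sigma\},
$$
and Lemma~\ref{bracket}(c) finishes the proof.
\end{proof}

Every resolution is adapted to a non-zero form holomorphic on $X$, and
all the periods of such a form vanish. For it Lemma~\ref{product} gives
the known identity (cf. \cite[Section 2]{NNc})
\begin{equation}\label{total}
\sum_\kk\chi(Y_\kk)\,\TT^\kk=Q^G .
\end{equation}
By (\ref{Pxi}) and the Fubini formula, for every $c\in\C$,
$$
\sum_\kk\chi\bigl(f_{\omega,\kk}^{-1}(c)\bigr)\,\TT^\kk=
\int_{\{\xi\in\Omega^*:\ \xi(\omega)=c\}}P_\xi\,d\chi .
$$
The right hand side involves neither the resolution nor the
representative of the class of $\omega$. So the same is true of
$\sum_\kk\{Y_\kk,f_{\omega,\kk}\}\TT^\kk$. By Lemma~\ref{product},
$Q_\omega$ is well defined and equals this sum on every resolution,
adapted or not. We may therefore use one resolution for all $\omega$.

Fix $\xi\in\Omega^*$ and consider the variety
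$$
I_\kk=\{(y,\omega)\in Y_\kk\times\P\Omega:\
A_\kk(y)(\omega)\ne\xi(\omega)\}.
$$
Its fibre over $y$ is empty if $A_\kk(y)=\xi$ and is an affine space
otherwise. Hence $\chi(I_\kk)=\chi(Y_\kk)-\chi(A_\kk^{-1}(\xi))$. By
Lemma~\ref{bracket}(a), the Euler characteristic of its fibre over
$\omega$ is $\Per\bigl([-\xi(\omega)]\{Y_\kk,f_{\omega,\kk}\}\bigr)$,
which is therefore a constructible function on $\P\Omega$. Multiply by
$\TT^\kk$, sum over $\kk$, and use (\ref{Pxi}) and (\ref{total}). The
result is
\begin{equation}\label{general}
P_\xi=Q^G-\int_{\P\Omega}
\Per\bigl([-\xi(\omega)]\,Q_\omega\bigr)\,d\chi .
\end{equation}
For $\xi=0$ this is (\ref{main}).
\end{PROOF}

Note that (\ref{general}) gives the Poincar\'e series of all reflexive
$\O_{\S,0}$-modules of rank one, and not only of those which occur in
$\O_{\w\S,0}$.

We turn to filtrations defined by curves. Let $C=\bigcup_{i=1}^rC_i$ be
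a reduced curve on $(\S,0)$ with branches $C_i$. For an equivariant
function $\Phi$ on $(\w\S,0)$, let $\w w_i(\Phi)$ be its order on the
normalization of a branch of $p^{-1}(C_i)$. These orders define, as
above, an equivariant Poincar\'e series $P^G_C(t_1,\dots,t_r)$.

Take a resolution on which the $C_i$ are curvettes at distinct points of
components $E_{\sigma(i)}$, and on which no form from $\Omega$ has a
pole along these components. The last condition can be achieved by
blowing up the points $\overline C_i\cap\D$ repeatedly, since each
blow-up increases $a_{\sigma(i)}$. Put
$\Ec_\sigma=\Eb_\sigma\setminus\overline C$. Define $Q^G_C$ and
$Q_{\omega,C}$ by (\ref{defQ}) and (\ref{defQw}), with $\Ec_\sigma$ in
place of $\Eb_\sigma$ and with
$$
T_\sigma=\alpha_\sigma\prod_{i=1}^r
t_i^{\,d_{\sigma(i)}m_{\sigma\sigma(i)}} .
$$
For $Q_{\omega,C}$ one adapts the resolution by blow-ups over the
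negative components, and thus away from $\overline C$.

\begin{theorem}\label{theo2}
For any reduced curve $C$ on a normal surface singularity with finite
$G$,
$$
P^G_C(t_1,\dots,t_r)=Q^G_C-\int_{\P\Omega}\Per Q_{\omega,C}\,d\chi .
$$
\end{theorem}

\begin{proof}
For each $i$ blow up $N$ times the point where the strict transform of
$C_i$ meets the exceptional divisor. Let $E_i^N$ be the last component
and $\w v_i^N$ the corresponding valuation. The meridians of $E_i^N$ and
of $E_{\sigma(i)}$ are both homologous to $C_i\cap M$, so they have the
same order. Let $\Phi$ be an equivariant function with divisor $p^*B$,
and let $e_1\ge e_2\ge\dots$ be the multiplicities of the strict
transforms of $B$ at the successive centres on $C_i$. Then
$$
\w v_i^N(\Phi)=d_{\sigma(i)}\bigl(v_{\sigma(i)}(B)+e_1+\dots+e_N\bigr).
$$
By Noether's formula, $\w w_i(\Phi)$ is the same expression with the sum
of all the $e_j$. If $\w v^N_i(\Phi)<N$, then $e_N=0$ and the two numbers
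coincide. Hence $\min(\w v_i^N,N)=\min(\w w_i,N)$. So $P^G_C$ is
congruent to the equivariant Poincar\'e series of
$\w v_1^N,\dots,\w v_r^N$ modulo $(t_1^N,\dots,t_r^N)$.

For these divisorial valuations, the monomials $T_\sigma$ of the old
components are the ones written before the theorem. The new components
have $a>0$. Their smooth parts have Euler characteristic zero, except
for the $E_i^N$, where it is one. Thus the product (\ref{defQw}) is
\begin{equation}\label{limit}
Q^N_\omega=Q_{\omega,C}\cdot\prod_{i=1}^r
\bigl(1-[\langle\omega,C_i\rangle]\,T_{i,N}\bigr)^{-1},
\end{equation}
where the monomial $T_{i,N}$ of $E_i^N$ has degree
$d_{\sigma(i)}(m_{\sigma(i)\sigma(i)}+N)$ in $t_i$. The same relation,
without periods, holds for the products (\ref{defQ}). It remains to
apply Theorem~\ref{theo1} and to let $N\to\infty$.
\end{proof}

This shows that the integral in (\ref{main}) is needed for every
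non-rational singularity, even in one variable.

\begin{corollary}
The identity $P^G(t)=Q^G(t)$ holds for every single divisorial valuation
if and only if $(\S,0)$ is rational.
\end{corollary}

\begin{proof}
Let $p_g>0$. By Lemma~\ref{abel} there is an irreducible curve $C$ with
$\langle\,\cdot\,,C\rangle\ne0$. Let $R_N$ be the difference $Q^G-P^G$
for the valuation $\w v_1^N$, and let $n$ be the degree of $T_{1,1}$. By
(\ref{main}) and (\ref{limit}), modulo $t^{n+1}$,
$$
R_1-R_2\equiv
\chi\{\omega\in\P\Omega:\langle\omega,C\rangle\ne0\}\cdot T_{1,1}
=T_{1,1}.
$$
So $R_1$ and $R_2$ are not both zero. The converse is the case $p_g=0$
of (\ref{main}).
\end{proof}

For elliptic singularities the integral can be evaluated. Recall
\cite{Wa} that $(\S,0)$ is \emph{elliptic} if the maximum of
$Z\circ(Z+K)$ over all exceptional cycles $Z>0$ is zero. This property
does not depend on the resolution, and $p_g$ can be arbitrarily large.
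The next lemma is close to the results on elliptic sequences and flags
of subspaces in \cite{NN3}. We need it on an arbitrary resolution and
give a direct proof.

\begin{lemma}\label{flag}
Let $(\S,0)$ be elliptic. After blowing up some nodes of a given
resolution, there are a complete flag
$0=\Omega_0\subset\Omega_1\subset\dots\subset\Omega_{p_g}=\Omega$ and
cycles $Z_1,\dots,Z_{p_g}$ with the following property. Every form with
class in $\Omega_j\setminus\Omega_{j-1}$ has the polar divisor $Z_j$,
its zero divisor does not meet $Z_j$, and the resolution is adapted to
it.
\end{lemma}

\begin{proof}
On any resolution, let a form have the polar divisor $Z>0$ and the zero
divisor $R$. Then $0\le R\circ Z=(K+Z)\circ Z\le0$, so $R$ does not meet
$Z$. Moreover $Z$ is connected. Otherwise let $Z'$ and $Z''$ be two of
its connected components and let $L$ be the reduced shortest chain of
curves joining them. One has $Z'\circ(Z'+K)=Z'\circ R=0$, the same for
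$Z''$, and $L\circ(L+K)=-2$. For $Z^*=Z'+L+Z''$ this gives
$Z^*\circ(Z^*+K)=-2+2L\circ(Z'+Z'')>0$, a contradiction.

We construct the flag from the top. Given $\Omega_j\ne0$, a generic form
$\omega_j$ in it has a polar divisor $Z_j$ which bounds the polar
divisors of all the others. For $\omega\in\Omega_j$ the ratio
$\omega/\omega_j$ is holomorphic near $Z_j$, and hence constant on the
connected support of $Z_j$. This constant is a non-zero linear function
on $\Omega_j$. Let $\Omega_{j-1}$ be its kernel. For
$\omega\notin\Omega_{j-1}$ the ratio is a unit near $Z_j$, and both
forms are holomorphic elsewhere. So on $X$, and on any blow-up of it,
$\omega$ and $\omega_j$ have the same polar divisor, and the resolution
is adapted to both or to neither.

Since zeros and poles do not meet, the resolution can be adapted to
$\omega_j$ by blowing up nodes only. The blow-up of a node preserves the
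property of being adapted to a form, because the numbers $a$ add up.
Thus the forms $\omega_j$ can be treated one after another.
\end{proof}

Let $\Gamma_j\subset\Gamma$ be the set of components of $Z_j$. Let
$\partial\Gamma_j$ be the set of pairs $(\sigma,\delta)$ with
$\sigma\in\Gamma_j$, $\delta\notin\Gamma_j$ and
$E_\sigma\cap E_\delta\ne\emptyset$. For such a pair $E_\sigma$ has
multiplicity one in $Z_j$, since the resolution is adapted. Therefore
Lemma~\ref{local} defines linear functions on $\Omega_j$:
$$
b_\sigma(\omega)=F_\sigma\quad(\sigma\notin\Gamma_j),\qquad
b_{\sigma\delta}(\omega)=F_\sigma(E_\sigma\cap E_\delta)\quad
((\sigma,\delta)\in\partial\Gamma_j).
$$
For a series with coefficients in $R(G)\otimes\Z[\Omega_j^*]$, let
$\Per_j$ replace $[b]$ by $1$ if the kernel of $b$ is $\Omega_{j-1}$,
and by $0$ otherwise.

\begin{theorem}\label{theo3}
For an elliptic singularity with finite $G$ and for any collection of
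divisorial valuations,
$$
P^G(\ut)=Q^G(\ut)-\sum_{j=1}^{p_g}\Per_j
\frac{\prod_{(\sigma,\delta)\in\partial\Gamma_j}
(1-[b_{\sigma\delta}]\,T_\sigma)}
{\prod_{\sigma\notin\Gamma_j}
(1-[b_\sigma]\,T_\sigma)^{\chi(\Eb_\sigma)}}\;.
$$
In particular $P^G$ is a rational function.
\end{theorem}

\begin{proof}
Let $\omega\in\Omega_j\setminus\Omega_{j-1}$. The components with
$a_\sigma>0$ are those outside $\Gamma_j$. If $a_\sigma=0$, then
$dF_\sigma$ has no zeros, and its poles are the points where $E_\sigma$
meets the other components of $Z_j$. So $F_\sigma$ has no finite
critical values, and $-\mu_\sigma(c)$ is the number of pairs
$(\sigma,\delta)\in\partial\Gamma_j$ with $b_{\sigma\delta}(\omega)=c$.
Thus $Q_\omega$ is obtained from the $j$-th fraction by the substitution
$[b]\mapsto[b(\omega)]$.

Identify $\P\Omega_j\setminus\P\Omega_{j-1}$ with the affine space
$\omega_j+\Omega_{j-1}$. The subset where $b\ne0$ has Euler
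characteristic one if $b$ is a non-zero constant on this space, and zero
otherwise. Hence the integral of $\Per Q_\omega$ over
$\P\Omega_j\setminus\P\Omega_{j-1}$ is the $j$-th summand. The formula
now follows from (\ref{main}).

Expand the $j$-th fraction. The operation $\Per_j$ takes the terms with
$b|_{\Omega_{j-1}}=0$ and subtracts those with $b=0$. Each of these
conditions is a system of linear equations, possibly inhomogeneous, for
the exponents in the geometric series. Since the exponents are integers,
it is equivalent to a system with integer coefficients. The generating
function of the non-negative integer solutions of such a system is
rational, and its denominator is a product of binomials \cite{St}.
\end{proof}

Without ellipticity, rationality can fail already for $p_g=2$. The
phenomenon was discovered in \cite{CHR}, and the following example is in
the spirit of that paper.

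\begin{example}
Let $\S$ be the weighted homogeneous singularity whose graph has a
central $(-1)$-curve and three legs $(-2)$, $(-3,-2)$ and $(-13)$. Let
$E$ be the $(-13)$-curve. The other curves contract to a smooth point,
and $E$ becomes a curve $E'$ with $E'\circ E'=-3$ and with one singular
point, whose local ring is $\C\{\tau^2,\tau^5\}$. The dualizing sheaf of
$E'$ has degree $2<3$, so all forms have at most simple poles along
$E'$. Since $H^1$ of the canonical sheaf of a resolution vanishes, the
residue identifies $\Omega$ with the space of sections of this dualizing
sheaf. That space is spanned by $dz$ and $z^2dz$, where $z=1/\tau$ is a
homogeneous coordinate on $\Eb\cong\C$. The invariant curvette at $z=0$
has zero periods. Hence in a suitable basis the periods of a curvette at
$z$ are $(z,z^3)$.

Blow up the points $z=2$ and $z=-1$, and use the valuations of all the
components. The monomials $T_\sigma$ are then independent. Let $T$, $T_1$
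and $T_2$ be those of $E$ and of the two new components. By (\ref{Pxi})
and cases 1) and 2) in the proof of Lemma~\ref{product}, the coefficient
of $T\,T_1^kT_2^l$ in $P^G$ is the number of $z\ne2,-1$ with
$z+2k-l=z^3+8k-l=0$. So the sum of these terms is
$$
T\Bigl(1+T_2+\sum_{n\ge2}T_1^{(n^3-n)/6}\,T_2^{(n^3-4n)/3}\Bigr).
$$
For $T_1=T_2$ this is an infinite series with unbounded gaps. Therefore
$P^G$ is not rational.
\end{example}

Finally, let $(\S,0)$ be any normal surface singularity, so that $G$ may
be infinite. The meridians generate the torsion subgroup $H$ of $G$.
Regard $\alpha_\sigma$ and $\alpha_B$ as characters of $H$. Then
$T_\sigma$, $Q^G$ and $P_B$ are defined as before. The group $\Cl$ is an
extension of $\widehat H$ by the algebraic group
$\Pic^0(X)=H^1(X,\O_X)/H^1(X,\Z)$. Call a divisor class \emph{flat} if
its line bundle on $\S\setminus\{0\}$ is defined by a character
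$G\to\C^*$. Let $\Omega^{\rm ex}\subset\Omega$ be the subspace of
classes of forms which are exact on $\S\setminus\{0\}$; the forms
holomorphic on $X$ are exact, since they vanish on the curves
$E_\sigma$. For finite $G$ one has $\Omega^{\rm ex}=\Omega$, and the left
hand side of the next formula is $P^G$.

\begin{theorem}\label{theo4}
For any normal surface singularity the flat classes form an algebraic
subgroup $\Cl^{\rm fl}$ of $\Cl$, and for any collection of divisorial
valuations
$$
\int_{\Cl^{\rm fl}}\alpha_BP_B(\ut)\,d\chi=
\prod_{\sigma\in\Gamma}(1-T_\sigma)^{-\chi(\Eb_\sigma)}
-\int_{\P\Omega^{\rm ex}}\Per Q_\omega(\ut)\,d\chi .
$$
\end{theorem}

\begin{proof}
The class of $B\cap M$ lies in $H$. So the periods of exact forms are
defined, and they satisfy (\ref{stokes}). As before they give an
algebraic homomorphism $\Cl\to(\Omega^{\rm ex})^*$. We show that its
kernel is $\Cl^{\rm fl}$.

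The restriction $H^1(X,\C)\to H^1(M,\C)$ is an isomorphism. For a closed
1-form $\gamma$ on $X$ one has
$\int_M\gamma^{0,1}\wedge\omega=\int_M\gamma\wedge\omega$. By Poincar\'e
duality on $M$, the space $\Omega^{\rm ex}$ is therefore the annihilator
of the image of $H^1(X,\C)$ in $H^1(X,\O_X)$. Let $V$ be the image of
$H^1(X,\C)$ in $\Pic^0(X)$. It is the group of classes defined by the
characters of $G/H$. By Laufer's duality, the periods of $B$ vanish if
and only if a positive multiple of $B$ lies in $V$. If $B$ is flat, then
$|H|B\in V$. Conversely, let $nB\in V$ with $n>0$. Since $V$ is
divisible, $B$ is the sum of an element of $V$ and of a torsion class,
and both are flat.

For $\xi\in(\Omega^{\rm ex})^*$ define $P_\xi$ by (\ref{defPxi}), with
the sum replaced by the integral with respect to the Euler
characteristic. The proof of Lemma~\ref{fibres} does not use the
finiteness of $G$, so (\ref{Pxi}) holds by the Fubini formula.
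Lemmas~\ref{local} and~\ref{product} use only the exactness of $\omega$,
and neither the genera of the components nor the shape of the graph.
Hence the proof of (\ref{general}) applies with $\Omega^{\rm ex}$ in
place of $\Omega$. It remains to put $\xi=0$.
\end{proof}

For infinite $G$, Theorem~\ref{theo4} determines only the integral over
the flat classes, and not the individual series $P_B$.

\end{document}
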